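# Convergence and Complexity of Powell's Least Frobenius Norm Updating with Unbounded Model Hessians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell's derivative-free solvers NEWUOA and BOBYQA update an underdetermined quadratic interpolation model by changing its Hessian as little as possible in the Frobenius norm. Convergence theory for such methods assumes or enforces a bound on the model Hessians. We remove that assumption. For objectives that are bounded below and have a Lipschitz gradient, we prove that a trust-region method based on the unmodified update converges, provided the interpolation sets stay well poised and steps pass a sufficient-decrease test. The worst-case number of evaluations needed to obtain $\|\nabla f(x)\|\le\epsilon$ is $\exp(\Theta(\epsilon^{-2}))$. It becomes $\Theta(\epsilon^{-4/\theta})$ if the threshold of the test is multiplied by the power $\theta\in(0,1]$ of the largest Hessian norm observed so far. If the test is replaced by the customary comparison of the model gradient with the radius, the method can fail to converge. The lower bounds and the counterexample use three variables and exchange one point per update. We also show that standard geometry steps provide the required poisedness, and give a sampling rule that yields $O(\epsilon^{-2})$ complexity.

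## 1. Introduction

Our subject is the problem
$$
\underset{x\in\mathbb R^n}{\text{minimize}}\ f(x), \tag{1.1}
$$
where $f$ is smooth and possibly nonconvex, and only its values are available. A fully determined quadratic model requires $(n+1)(n+2)/2$ values. Powell [13] proposed to interpolate on a smaller set $Y$, typically of $2n+1$ points, and to fix the remaining freedom using the Hessian $B$ of the previous model. The new model solves
$$
\underset{Q\ \text{quadratic}}{\text{minimize}}\ \|\nabla^2Q-B\|_F\quad\text{subject to}\quad Q(y)=f(y)\ \ (y\in Y). \tag{1.2}
$$
This update underlies NEWUOA [14], BOBYQA [15] and COBYQA [17].

The update remembers all earlier data, so good geometry of the current set does not bound the current Hessian. Such a bound, however, is a standing hypothesis in the analysis of model-based methods. To our knowledge, it has remained open whether a trust-region method converges with (1.2) when no bound is assumed or enforced.

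We settle this question for well-poised interpolation sets. The answer depends on the test that a step must pass. Let $\Delta_k$ be the radius, $g_k$ the model gradient, $\xi_k$ the predicted decrease, and $r_k$ the largest model Hessian norm so far.

| Test | Worst-case evaluations to reach $\lVert\nabla f\rVert\le\epsilon$ | Theorems |
|---|---|---|
| $\xi_k\ge\eta_2r_k^\theta\Delta_k^2$, $0<\theta\le1$ | $\Theta(\epsilon^{-4/\theta})$ | 6.1, 6.3 |
| $\xi_k\ge\eta_2\Delta_k^2$ | $\exp(\Theta(\epsilon^{-2}))$ | 6.1, 6.3 |
| $\lVert g_k\rVert\ge\eta_2\Delta_k$ | may be infinite | 6.4 |

For bounded Hessians, all three tests lead to $O(\epsilon^{-2})$.

### Contributions and related research

Conn, Scheinberg and Vicente [5] develop the theory of model-based methods. They bound the Hessians of *minimum-norm* models, which correspond to $B=0$ in (1.2) and have no memory. Scheinberg and Toint [18] and Garmanjani, Júdice and Vicente [8] assume bounded model Hessians. Powell's own convergence theorem [16] concerns $n+1$ interpolation points and bounded Hessians.

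The closest recent work is that of Chaudhry, Scheinberg and Sun [3], whose complexity guarantees for Powell-style methods also assume a uniform bound on the model Hessians. Hu, Xie, Yuan and Zhang [9] complete underdetermined models by projecting a prior, and obtain $O(\epsilon^{-2})$ complexity under an accuracy assumption on that prior. We make neither assumption, and our examples show that (1.2) can produce unbounded Hessians on uniformly well-poised sets.

Our convergence argument comes from the analysis of the proximal method R2N by Diouane, Habiboullah and Orban [6]. They control the regularization parameter only relative to $r_k$. They then compare a series over successful iterations with $\sum_k 1/r_k$, whose divergence implies convergence. Growth of order $k^p$ gives complexity $O(\epsilon^{-2/(1-p)})$ for $p<1$, and exponential complexity for $p=1$. Related results are in [7, 11], and the series argument goes back to Powell [12]; see also [4, §8.4].

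Those works use exact gradients. In our setting a large Hessian also corrupts the model gradient, and the relevant series for the unscaled test becomes $\sum_k1/r_k^2$. Linear growth of $r_k$ would therefore be too fast. We show that (1.2) gives $r_k^2=O(k)$, which is exactly the borderline case of [6]. The orthogonality behind this estimate is due to Powell [13], who applied it to quadratic objectives.

A decrease threshold proportional to $\Delta_k^2$ is standard in direct search [10]. The test on $\|g_k\|$ appears in [1] and in much later work. Our examples use Hermite interpolation, as is usual for lower bounds [2]. Their new ingredient is a sequence of interpolation sets that increases the Hessian while concealing a component of the gradient.

### Notation

The symbol $\|\cdot\|$ denotes the Euclidean norm or the spectral norm. Symmetric matrices carry the Frobenius inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_F$. The closed ball with center $x$ and radius $\Delta$ is $\mathbb B(x,\Delta)$. A quadratic is a polynomial of degree at most two.

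## 2. Background

We collect the facts on interpolation that we need; see [5, 13]. Fix $m$ with $n+2\le m\le(n+1)(n+2)/2$.

A set $Y=\{y_1,\dots,y_m\}$ is *poised* if its affine hull is $\mathbb R^n$ and arbitrary values on $Y$ can be interpolated by a quadratic. For such a set, let
$$
\mathcal N(Y):=\{\nabla^2q\mid q\text{ is a quadratic that vanishes on }Y\}.
$$
An interpolant is determined by its Hessian, and the Hessians of the interpolants of given data form a translate of $\mathcal N(Y)$. Hence (1.2) has a unique solution. A dimension count gives $\dim\mathcal N(Y)^\perp=d:=m-n-1$.

Let $I_Y\phi$ be the interpolant of $\phi$ whose Hessian has least Frobenius norm, that is, lies in $\mathcal N(Y)^\perp$. The operator $I_Y$ is linear and reproduces affine functions. Thus $I_Y\phi=\sum_j\phi(y_j)\ell_j$, where the *Lagrange functions* $\ell_j$ satisfy $\ell_j(y_i)=1$ if $i=j$ and $0$ otherwise.

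**Definition 2.1.** Let $R,\Lambda\ge1$. A poised set $Y$ is *$(R,\Lambda)$-admissible at $(x,\Delta)$* if $x\in Y\subset\mathbb B(x,R\Delta)$ and $|\ell_j|\le\Lambda$ on $\mathbb B(x,\Delta)$ for all $j$.

This notion is invariant under translations, rotations and dilations.

**Lemma 2.2.** *If $q$ is a quadratic and $|q|\le c$ on $\mathbb B(x,\Delta)$, then $\|\nabla q(x)\|\le c/\Delta$ and $\|\nabla^2q\|\le4c/\Delta^2$.*

*Proof.* For $\|s\|=\Delta$, use $q(x+s)-q(x-s)=2\nabla q(x)^Ts$ and $q(x+s)+q(x-s)-2q(x)=s^T\nabla^2q\,s$. ∎

The next lemma is a version of the determinant argument of [13] and [5]. For symmetric matrices $E=(E_1,\dots,E_d)$, let $A(Y,E)$ be the square matrix with rows
$$
\big(1,\ y_j^T,\ \tfrac12y_j^TE_1y_j,\ \dots,\ \tfrac12y_j^TE_dy_j\big),\qquad j=1,\dots,m.
$$
Let $\operatorname{vol}(Y)$ be the maximum of $|\det A(Y,E)|$ over orthonormal families $E$. It depends continuously on the points.

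**Lemma 2.3.**

1. *$\operatorname{vol}(Y)>0$ if and only if $Y$ is poised.*
2. *If $Y$ is poised and $|\ell_j|\le\Lambda$ on $\mathbb B(0,1)$ for all $j$, then $\operatorname{vol}(Y)$ is at least a positive constant that depends only on $n$, $m$ and $\Lambda$.*
3. *If $Y$ is poised and $Y^+$ is obtained by replacing $y_t$ with $y$, then $\operatorname{vol}(Y^+)\ge|\ell_t(y)|\operatorname{vol}(Y)$.*

*Proof.* If some $A(Y,E)$ is nonsingular, then $Y$ is poised. Conversely, let $Y$ be poised and let $E^*$ be an orthonormal basis of $\mathcal N(Y)^\perp$. The Lagrange functions are combinations of the $m$ functions that define the columns of $A(Y,E^*)$, and their coefficient vectors form the inverse of that matrix. This proves part 1. Under the hypothesis of part 2, Lemma 2.2 bounds the coefficients by $4\sqrt n\Lambda$. The determinant of the inverse is then bounded, which proves part 2.

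The column associated with a matrix in $\mathcal N(Y)$ is a combination of the first $n+1$ columns. Therefore
$$
\det A(Y,E)=\det\big(\langle E_i,E_l^*\rangle\big)_{i,l}\,\det A(Y,E^*).
$$
By Hadamard's inequality, $\operatorname{vol}(Y)=|\det A(Y,E^*)|$. Cramer's rule gives $\det A(Y^+,E^*)=\ell_t(y)\det A(Y,E^*)$, and part 3 follows. ∎

In particular, suppose that a poised set $Y$ lies in a ball $\mathbb B$, and let $\bar V$ be the largest volume of $m$ points of $\mathbb B$. Then
$$
|\ell_t(y)|\le\bar V/\operatorname{vol}(Y)\qquad(y\in\mathbb B,\ t=1,\dots,m). \tag{2.1}
$$

## 3. Models

We make the following assumption on (1.1).

**Problem Assumption 3.1.** The function $f$ is bounded below by $f_{\rm low}$, and $\nabla f$ is Lipschitz continuous on $\mathbb R^n$ with constant $L$.

Set $\kappa:=mR^2\Lambda/2\ge3/2$ and $M:=4\sqrt n\,\kappa L$. The following estimates are standard [5, Chapter 5].

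**Lemma 3.1.** *Let Problem Assumption 3.1 hold and let $Y$ be $(R,\Lambda)$-admissible at $(x,\Delta)$. Then $\|\nabla^2I_Yf\|_F\le M$. Moreover, if a quadratic $Q$ with Hessian $B$ interpolates $f$ on $Y$, then*
$$
\|\nabla f(x)-\nabla Q(x)\|\le\kappa(L+\|B\|)\Delta, \tag{3.1}
$$
$$
|f(y)-Q(y)|\le(\kappa+\tfrac12)(L+\|B\|)\Delta^2\qquad(y\in\mathbb B(x,\Delta)). \tag{3.2}
$$

*Proof.* Let $\phi$ have an $L_\phi$-Lipschitz gradient, and let $T$ be its first-order Taylor polynomial at $x$. On $Y$ we have $|\phi-T|\le\frac12L_\phi R^2\Delta^2$. Hence
$$
|I_Y\phi-T|=|I_Y(\phi-T)|\le\kappa L_\phi\Delta^2\quad\text{on }\mathbb B(x,\Delta).
$$
Lemma 2.2 gives $\|\nabla I_Y\phi(x)-\nabla\phi(x)\|\le\kappa L_\phi\Delta$ and $\|\nabla^2I_Y\phi\|\le4\kappa L_\phi$.

The choice $\phi=f$ proves the first claim. The choice $\phi=f-Q$, for which $I_Y\phi=0$ and $L_\phi=L+\|B\|$, proves (3.1). Since $f(x)=Q(x)$, a Taylor expansion gives (3.2). ∎

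The next result limits the effect of one update.

**Proposition 3.2.** *Let Problem Assumption 3.1 hold and let $Y$ be $(R,\Lambda)$-admissible at some $(x,\Delta)$. Let $B^+$ be the Hessian of the solution of (1.2), and let $\Pi$ be the orthogonal projection onto $\mathcal N(Y)$. Then*
$$
\|B^+\|_F^2\le\|\Pi B\|_F^2+M^2\le\|B\|_F^2+M^2. \tag{3.3}
$$

*Proof.* The matrix $B^+$ is the projection of $B$ onto $\nabla^2I_Yf+\mathcal N(Y)$. Because $\nabla^2I_Yf\perp\mathcal N(Y)$, we have $B^+=\nabla^2I_Yf+\Pi B$, and the two terms are orthogonal. Apply Lemma 3.1. ∎

## 4. A trust-region method with least Frobenius norm updating

Algorithm 4.1 never resets or truncates the Hessian. As in NEWUOA, it does not evaluate $f$ at steps shorter than half the radius.

**Algorithm 4.1.** Choose $0<\eta_1<1$, $\eta_2>0$, $0\le\theta\le1$ and $0<\gamma_1\le\gamma_2<1\le\gamma_3$. Choose $x_0$, $\Delta_0>0$ and a symmetric matrix $B_{-1}$. For $k=0,1,\dots$:

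1. Starting from $B_{k-1}$, apply (1.2) on one or more interpolation sets in succession. Let $Y_k$ be the last set and $Q_k$ the last model. Set
$$
g_k:=\nabla Q_k(x_k),\qquad B_k:=\nabla^2Q_k,\qquad r_k:=\max\{1,\|B_0\|_F,\dots,\|B_k\|_F\}.
$$
2. Compute $s_k$ with $\|s_k\|\le\Delta_k$ that achieves Cauchy decrease:
$$
\xi_k:=Q_k(x_k)-Q_k(x_k+s_k)\ge\max_{t\ge0,\ t\|g_k\|\le\Delta_k}\{Q_k(x_k)-Q_k(x_k-tg_k)\}. \tag{4.1}
$$
3. If $\|s_k\|\ge\Delta_k/2$ and
$$
\xi_k\ge\eta_2r_k^\theta\Delta_k^2, \tag{4.2}
$$
compute $\rho_k:=(f(x_k)-f(x_k+s_k))/\xi_k$. The iteration is *successful* if $\rho_k$ was computed and $\rho_k\ge\eta_1$.
4. If the iteration is successful, set $x_{k+1}=x_k+s_k$ and choose $\Delta_{k+1}\in[\Delta_k,\gamma_3\Delta_k]$.
5. Otherwise choose $\Delta_{k+1}\in[\gamma_1\Delta_k,\gamma_2\Delta_k]$ and set $x_{k+1}=x_k$. The choice $x_{k+1}=x_k+s_k$ is also allowed if $\rho_k$ was computed and is positive.

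Our only requirement on Step 1 is geometric.

**Model Assumption 4.1.** There are constants $R,\Lambda,N\ge1$ such that every iteration $k$ uses at most $N$ sets, each of which is $(R,\Lambda)$-admissible at $(x_k,\Delta_k)$.

Section 7.1 shows how to satisfy this assumption while exchanging one point per update. An iteration costs at most $mN+1$ evaluations, so it suffices to count iterations. By Proposition 3.2,
$$
r_k^2\le\mu(k+1),\qquad\mu:=\max\{1,\ \|B_{-1}\|_F^2+NM^2\}. \tag{4.3}
$$
We write $\mathcal S$ for the set of successful iterations and $\mathcal S_k:=\{j\in\mathcal S\mid j\le k\}$.

## 5. Convergence analysis of Algorithm 4.1

Throughout this section, Problem Assumption 3.1 and Model Assumption 4.1 hold. Define
$$
c_0:=\frac38\min\left\{\frac1{\eta_2},\ \frac{1-\eta_1}{(\kappa+\frac12)(L+1)}\right\}\le\frac3{16},\qquad c:=\gamma_1c_0.
$$

**Lemma 5.1.** *If $r_k\Delta_k\le c_0\|\nabla f(x_k)\|$, then iteration $k$ is successful.*

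*Proof.* Write $G:=\|\nabla f(x_k)\|$ and $t:=r_k\Delta_k$. Since $L+\|B_k\|\le(L+1)r_k$, (3.1) gives $\|g_k\|\ge G/2$. Consequently $t\le\|g_k\|/2$. Comparing with the step $-\Delta_kg_k/\|g_k\|$ in (4.1), we obtain
$$
\xi_k\ge\|g_k\|\Delta_k-\tfrac12t\Delta_k\ge\tfrac34\|g_k\|\Delta_k\ge\tfrac38G\Delta_k. \tag{5.1}
$$
We also have $\xi_k\le\|g_k\|\|s_k\|+\frac12t\Delta_k$. With the first inequality of (5.1), this yields $\|s_k\|\ge(1-t/\|g_k\|)\Delta_k\ge\Delta_k/2$.

Next, $\eta_2r_k^\theta\Delta_k^2\le\eta_2t\Delta_k\le\frac38G\Delta_k\le\xi_k$, so (4.2) holds. Finally, (3.2) and (5.1) give
$$
|\rho_k-1|\le\frac{(\kappa+\frac12)(L+1)t}{\frac38G}\le1-\eta_1.\qquad\blacksquare
$$

As in [6, 7], the radius is controlled only relative to $r_k$.

**Lemma 5.2.** *Let $0<\epsilon\le4\Delta_0$, and suppose that $\|\nabla f(x_k)\|>\epsilon$ for all $k<K$. Then $r_k\Delta_k\ge c\epsilon$ for all $k\le K$.*

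*Proof.* We have $r_0\Delta_0\ge\epsilon/4\ge c\epsilon$. A successful iteration does not decrease $r_k\Delta_k$. If $k<K$ is unsuccessful, Lemma 5.1 gives $r_k\Delta_k>c_0\epsilon$, and hence $r_{k+1}\Delta_{k+1}\ge\gamma_1c_0\epsilon$. ∎

Choose an integer $\tau\ge1$ such that $\lambda:=\gamma_2(\gamma_3/\gamma_2)^{1/\tau}<1$, and set
$$
\Gamma:=\frac{\tau(f(x_0)-f_{\rm low})}{\eta_1\eta_2c^2}+\frac{\Delta_0}{c(1-\lambda)}.
$$
The next proof uses the partition of the iterations from [6, §5].

**Theorem 5.3.** *Let $0<\epsilon\le\min\{1,4\Delta_0\}$, and suppose that $\|\nabla f(x_k)\|>\epsilon$ for all $k<K$. Then*
$$
\sum_{k<K}r_k^{\theta-2}\le\Gamma\epsilon^{-2}. \tag{5.2}
$$

*Proof.* The numbers $w_k:=r_k^{\theta-2}$ are nonincreasing and satisfy $w_k\le1/r_k$. If $k<K$ is successful, (4.2) and Lemma 5.2 give
$$
f(x_k)-f(x_{k+1})\ge\eta_1\eta_2r_k^\theta\Delta_k^2\ge\eta_1\eta_2c^2\epsilon^2w_k.
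$$
Because $f(x_k)$ is nonincreasing,
$$
\sum_{k\in\mathcal S_{K-1}}w_k\le\frac{f(x_0)-f_{\rm low}}{\eta_1\eta_2c^2\epsilon^2}. \tag{5.3}
$$

Consider first the indices $k<K$ with $k<\tau|\mathcal S_k|$. Assign to such an index the $i$-th successful iteration, where $i=\lceil(k+1)/\tau\rceil\le|\mathcal S_k|$. That iteration occurs no later than $k$, so its weight is at least $w_k$. Each successful iteration is assigned to at most $\tau$ indices. These indices therefore contribute at most $\tau$ times the sum in (5.3).

Every other index $k<K$ satisfies $|\mathcal S_k|\le k/\tau$. The radius update then gives
$$
\Delta_k\le\Delta_0\gamma_2^k(\gamma_3/\gamma_2)^{|\mathcal S_k|}\le\Delta_0\lambda^k.
$$
By Lemma 5.2, $w_k\le1/r_k\le\Delta_0\lambda^k/(c\epsilon)$. These indices contribute at most $\Delta_0/(c(1-\lambda)\epsilon)$. Adding the two contributions and using $\epsilon\le1$ proves (5.2). ∎

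Our main convergence result follows.

**Theorem 5.4.** *Under Problem Assumption 3.1 and Model Assumption 4.1, Algorithm 4.1 satisfies $\liminf_{k\to\infty}\|\nabla f(x_k)\|=0$ for every $\theta\in[0,1]$.*

*Proof.* Otherwise there are $k_0$ and $0<\epsilon\le\min\{1,4\Delta_{k_0}\}$ such that $\|\nabla f(x_k)\|>\epsilon$ for all $k\ge k_0$. The preceding proofs use only that $r_k$ is nondecreasing and at least $\max\{1,\|B_k\|\}$. They therefore apply to the iterations from $k_0$ onward, and show that $\sum_kr_k^{\theta-2}<\infty$. But (4.3) gives $r_k^{\theta-2}\ge r_k^{-2}\ge1/(\mu(k+1))$, a contradiction. ∎

## 6. Complexity analysis of Algorithm 4.1

Let $k_\epsilon$ be the first index with $\|\nabla f(x_k)\|\le\epsilon$. Set $p:=1-\theta/2$ and
$$
T_0(t):=e^t,\qquad T_\theta(t):=(1+\theta t/2)^{2/\theta}\quad(0<\theta\le1).
$$
In both cases, $\int_1^{T_\theta(t)}s^{-p}\,ds=t$.

**Theorem 6.1.** *Let Problem Assumption 3.1 and Model Assumption 4.1 hold, and let $0<\epsilon\le\min\{1,4\Delta_0\}$. Then*
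$$
k_\epsilon\le T_\theta(\mu\Gamma\epsilon^{-2})-1.
$$

*Proof.* By (4.3), $r_k^{\theta-2}\ge\mu^{-1}(k+1)^{-p}$. Theorem 5.3 with $K=k_\epsilon$ gives
$$
\int_1^{k_\epsilon+1}s^{-p}\,ds\le\sum_{k<k_\epsilon}(k+1)^{-p}\le\mu\Gamma\epsilon^{-2}.\qquad\blacksquare
$$

### 6.1. A family of examples

Let $n=3$ and $m=5$, with coordinates $(u,v,z)$. We construct runs in which $\partial f/\partial u=1$ at every iterate, although the $u$-component of every model gradient $g_k$ is zero. The index $j$ counts successful iterations.

**Hessians.** Fix $\bar\omega\ge4$, and set $\omega_j:=(\bar\omega^2+j+1)^{1/2}$ for $j\ge-1$. Start from $a_{-1}=b_{-1}=\bar\omega/\sqrt2$ and define
$$
(a_j,b_j):=(a_{j-1},b_{j-1})\pm\frac{(b_{j-1},-a_{j-1})}{\omega_{j-1}},\qquad H_j:=\operatorname{diag}(a_j,b_j,0), \tag{6.1}
$$
with the plus sign if and only if $a_{j-1}\le b_{j-1}$. Each increment is a unit vector orthogonal to the current pair. Hence $\|H_j\|_F=\omega_j$. We claim that
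$$
|a_j-b_j|\le\sqrt2,\qquad\omega_j/2\le a_j,b_j\le\omega_j. \tag{6.2}
$$
These bounds hold for $j=-1$. If they hold for $j-1$, then $a_j$ and $b_j$ are positive, because each entry changes by at most one. The difference $a_{j-1}-b_{j-1}$ is shifted by at most $\sqrt2$, against its sign, so $|a_j-b_j|\le\sqrt2$. Finally, $(a_j+b_j)^2\ge2\omega_j^2-2\ge(\omega_j+\sqrt2)^2$ since $\omega_j\ge4$. This gives the lower bound in (6.2).

**Points.** For $j\ge0$, let $\delta_j$ be the integer power of two with $1<\omega_j\delta_j\le2$. Then $\delta_{j+1}\in\{\delta_j,\delta_j/2\}$. Set $z_0:=0$, $z_{j+1}:=z_j+\delta_j$ and $\hat x_j:=(0,0,z_j)$, so that $z_j\to\infty$. Define
$$
u_j:=1/a_{j-1},\qquad v_j:=(a_{j-1}b_{j-1})^{-1/2}.
$$
By (6.2), both lie in $[\delta_j/2,3\delta_j]$. The set $\hat Y_j$ consists of $\hat x_j$ and
$$
y_j^\pm:=\hat x_j+(u_j,\pm v_j,0),\qquad y_j^0:=\hat x_j+(2u_j,0,0),\qquad\bar y_j:=\hat x_j-(0,0,\delta_j/2).
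$$
The first four points $\hat x_j,y_j^\pm,y_j^0$ lie in the plane $z=z_j$, on the ellipse
$$
u=\tfrac12(a_{j-1}u^2+b_{j-1}v^2). \tag{6.3}
$$
On those points, the linear function $u$ cannot be distinguished from the quadratic form of $H_{j-1}$.

**Objective.** Let $C>0$, and let $\sigma_j>0$ and $\nu_j$ satisfy
$$
0\le\sigma_j-\sigma_{j+1}\le C\delta_j,\qquad|\nu_j|\le C\delta_j. \tag{6.4}
$$
Define $h(z):=-\sigma_0z$ for $z\le0$, and continue $h$ as a $C^1$ function by
$$
h'(z_j+t\delta_j):=-\sigma_j+(\sigma_j-\sigma_{j+1})(3t^2-2t)\qquad(0\le t\le1).
$$
Then $h$ is decreasing, $h'$ is $4C$-Lipschitz, $h'(z_j)=-\sigma_j$, and $h(z_{j+1})=h(z_j)-\sigma_j\delta_j$. Let $\vartheta(u)$ equal $u$ for $u\ge0$, $u+u^2/2$ for $-1\le u\le0$, and $-1/2$ for $u\le-1$. Set $F_0(u,v,z):=\vartheta(u)+h(z)$.

The models we wish to obtain are
$$
q_j\big(\hat x_j+(u,v,z)\big):=h(z_j)+\nu_jv-\sigma_jz+\tfrac12(a_ju^2+b_jv^2).
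$$
Fix a smooth function $\chi$ with compact support in the open unit ball and $\chi(0)=1$. Define
$$
F(x):=F_0(x)+\sum_{j\ge0}\ \sum_{y\in\hat Y_j\setminus\{\hat x_j\}}\big(q_j(y)-F_0(y)\big)\,\chi\!\left(\frac{4(x-y)}{\delta_j}\right). \tag{6.5}
$$

**Lemma 6.2.** *The construction has the following properties.*

1. *The function $F-F_0$ is bounded and $\nabla F$ is Lipschitz continuous, with constants that depend only on $C$.*
2. *$F=q_j$ on $\hat Y_j$, $F(\hat x_j)-F(\hat x_{j+1})=\sigma_j\delta_j$, and $\nabla F(\hat x_j)=(1,0,-\sigma_j)$.*
3. *Updating $H_{-1}$ on $\hat Y_0$ gives $q_0$. There are five successive one-point exchanges that transform $\hat Y_j$ into $\hat Y_{j+1}$, the first of which introduces $\hat x_{j+1}$. Applying (1.2) after each exchange transforms $q_j$ into $q_{j+1}$.*
4. *There are absolute constants $R$ and $\Lambda$ such that these five sets are $(R,\Lambda)$-admissible at $(\hat x_{j+1},\Delta)$ for $\Delta\in\{\delta_{j+1},2\delta_{j+1},4\delta_{j+1}\}$, and $\hat Y_0$ is $(R,\Lambda)$-admissible at $(\hat x_0,\delta_0)$.*

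*Proof.* Each point of $\hat Y_j$ is at distance at least $\delta_j/2$ from every other point of $\bigcup_i\hat Y_i$. Thus the open balls of radius $\delta_j/4$ around the points of $\hat Y_j$, for all $j$, are pairwise disjoint. The sum in (6.5) is locally finite and vanishes near each $\hat x_j$. This proves part 2.

At $y_j^\pm$ and $y_j^0$, (6.3) gives
$$
q_j-F_0=\nu_jv+\tfrac12\big((a_j-a_{j-1})u^2+(b_j-b_{j-1})v^2\big),
$$
whose modulus is at most $(3C+18)\delta_j^2$. At $\bar y_j$, a Taylor expansion of $h$ gives $|q_j-F_0|\le C\delta_j^2/2$. The terms of the sum in (6.5) therefore have uniformly bounded values and Hessians. Their supports are disjoint, which proves part 1.

For part 3, perform the exchanges
$$
y_j^0\to\hat x_{j+1},\qquad y_j^+\to y_{j+1}^+,\qquad y_j^-\to y_{j+1}^-,\qquad\bar y_j\to y_{j+1}^0,\qquad\hat x_j\to\bar y_{j+1}.
$$

Each of the first three sets consists of the collinear points $\bar y_j,\hat x_j,\hat x_{j+1}$ and two points whose $(u,v)$-components are linearly independent. Its affine hull is $\mathbb R^3$. Its only affine dependence, up to scale, is the second divided difference on the $z$-axis, which does not annihilate $z^2$. The set is therefore poised, and $\mathcal N^\perp$ is spanned by $\operatorname{diag}(0,0,1)$. The values of $F$ at the three collinear points are affine in $z$. Hence the Hessians of the interpolants are exactly the symmetric matrices with zero $(3,3)$ entry. Since $H_j$ is one of them, these three updates leave the Hessian unchanged.

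Each of the last two sets consists of $\hat x_{j+1},y_{j+1}^0,y_{j+1}^\pm$ and one point outside their plane. Its only affine dependence, applied to a quadratic $q$, gives
$$
q(\hat x_{j+1})+q(y_{j+1}^0)-q(y_{j+1}^+)-q(y_{j+1}^-)=\big\langle\nabla^2q,\ \operatorname{diag}(u_{j+1}^2,-v_{j+1}^2,0)\big\rangle.
$$
The set is therefore poised, and $\mathcal N^\perp$ is spanned by this diagonal matrix, which is a multiple of $\operatorname{diag}(b_j,-a_j,0)$. Because $q_{j+1}=F$ at the four coplanar points, the Hessians of the interpolants form the hyperplane $H_{j+1}+\mathcal N$. By (6.1), $H_{j+1}-H_j\in\mathcal N^\perp$. The fourth update thus produces $H_{j+1}$, and the fifth preserves it. The interpolant on $\hat Y_{j+1}$ with that Hessian is $q_{j+1}$. The same argument applies to the first update on $\hat Y_0$.

For part 4, translate the current center to the origin and divide by $\Delta$. The resulting sets have one of the two forms above, with lengths that range over a fixed compact subset of $(0,\infty)$. All such sets are poised. Their volumes are bounded away from zero by continuity and Lemma 2.3, and (2.1) gives the result. ∎

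### 6.2. Sharpness

The next theorem shows that Theorem 6.1 has the correct order for every $\theta$.

**Theorem 6.3.** *Let $\gamma_1\le1/2\le\gamma_2$ and $\theta\in[0,1]$. There are constants $L$ and $D$, depending only on $\eta_2$, with the following property. For every $\epsilon\in(0,1]$, there are a function $f:\mathbb R^3\to\mathbb R$ with $L$-Lipschitz gradient and $f(x_0)-\inf f\le D$, and a run of Algorithm 4.1 with $\Delta_0=\epsilon/4$ and $\|B_{-1}\|_F=4$, such that*
$$
k_\epsilon\ge\lfloor T_\theta(\epsilon^{-2})\rfloor.
$$
*The run satisfies Model Assumption 4.1 with absolute constants, exchanges one point per update, and solves the trust-region subproblems exactly.*

*Proof.* Take $\bar\omega=4$, $\nu_j=0$ and $\sigma_j=2\eta_2\omega_j^{\theta-1}$. Then $\delta_0=1/4$. Since $0<\omega_{j+1}-\omega_j<1$,
$$
0\le\sigma_j-\sigma_{j+1}\le2\eta_2\omega_j^{\theta-2}\le2\eta_2\delta_j,
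$$
so (6.4) holds with $C=2\eta_2$.

Run Algorithm 4.1 on $F$ from $\hat x_0$, with radius $\delta_0$ and $B_{-1}=H_{-1}$. Keep the radius after a success and halve it after a failure. On arrival at a new center, perform the exchanges of Lemma 6.2. After a failure, reuse the current set, which leaves the model unchanged.

At the center $\hat x_j$, the model is $q_j$ and $r_k=\omega_j$. For any radius $\Delta$, the step $(0,0,\Delta)$ minimizes the model in the ball, and $\xi_k=\sigma_j\Delta$. Test (4.2) is then equivalent to $\omega_j\Delta\le2$. It fails for $\Delta\ge2\delta_j$ and holds for $\Delta=\delta_j$, in which case $\rho_k=1$ and the next center is $\hat x_{j+1}$. The run therefore visits every $\hat x_j$, and $\|\nabla F(\hat x_j)\|>1$.

Let $J:=\lfloor T_\theta(\epsilon^{-2})\rfloor-1$. Since $\omega_j^2=j+17$,
$$
-h(z_J)=\sum_{j<J}\sigma_j\delta_j\le4\eta_2\sum_{j<J}(j+17)^{-p}\le4\eta_2\int_1^{J+1}s^{-p}\,ds\le4\eta_2\epsilon^{-2}.
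$$
Delete the terms with $j\ge J$ from (6.5). Redefine $h$ beyond $z_J$ so that $h'$ increases linearly from $-\sigma_J$ to $0$ on $[z_J,z_J+1]$ and vanishes afterward. Because $\sigma_J\le2\eta_2$, the resulting function $\tilde F$ has a Lipschitz gradient and satisfies
$$
\tilde F(\hat x_0)-\inf\tilde F\le4\eta_2\epsilon^{-2}+C',
$$
where both the Lipschitz constant and $C'$ depend only on $\eta_2$. The run up to $\hat x_J$ is unchanged, and so are the gradients at $\hat x_0,\dots,\hat x_J$.

Finally, set $f(x):=\epsilon^2\tilde F(x/\epsilon)$, and multiply all points and radii by $\epsilon$. The Hessians, the Lipschitz constant and the outcomes of all tests are unchanged. We have $f(x_0)-\inf f\le4\eta_2+C'$, and $\|\nabla f\|>\epsilon$ at the first $J+1$ centers. ∎

Each center costs a new evaluation, so the lower bound also holds for evaluations.

The restriction $\theta\ge0$ in Theorem 5.4 is necessary. For $\theta<0$, the same choices satisfy (6.4) and give $\sum_j\sigma_j\delta_j<\infty$. The untruncated function $F$ is then bounded below, although $\|\nabla F(x_k)\|>1$ for all $k$.

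### 6.3. Failure of the gradient test

Consider replacing (4.2) with
$$
\|g_k\|\ge\eta_2\Delta_k. \tag{6.6}
$$
For bounded Hessians, (4.1) and (6.6) imply that $\xi_k$ is at least a fixed multiple of $\Delta_k^2$. The usual analysis rests on that implication, which is lost under (1.2).

**Theorem 6.4.** *Let $\gamma_1\le1/2\le\gamma_2$, and replace (4.2) with (6.6). For every $\eta_1\in(0,1)$ and $\eta_2>0$, there are a function on $\mathbb R^3$ that satisfies Problem Assumption 3.1 and a run that satisfies Model Assumption 4.1, with one point exchanged per update, such that*
$$
\Delta_k\to0\qquad\text{and}\qquad\|\nabla f(x_k)\|>1\quad\text{for all }k.
$$

*Proof.* Take $\bar\omega=\max\{4,8\eta_2\}$, $\nu_j=\eta_2\delta_j$ and $\sigma_j=8\eta_2^2/\omega_j^2$. Then $\sigma_j\le\nu_j$, so (6.4) holds with $C=\eta_2$. Moreover,
$$
\sum_j\sigma_j\delta_j\le16\eta_2^2\sum_j\omega_j^{-3}<\infty.
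$$
Hence $f:=F$ is bounded below. Choose the sets and radii as in the proof of Theorem 6.3.

At $\hat x_j$, the model gradient is $g=(0,\nu_j,-\sigma_j)$. By (6.2), the largest model decrease along $-g$ is
$$
\frac{\|g\|^4}{2b_j\nu_j^2}\le\frac{2\nu_j^2}{b_j}\le\frac{4\eta_2^2\delta_j^2}{\omega_j}\le\sigma_j\delta_j.
$$
The step $(0,0,\Delta)$ therefore satisfies (4.1) for every $\Delta\ge\delta_j$. Since $\eta_2\delta_j\le\|g\|\le\sqrt2\,\eta_2\delta_j$, test (6.6) fails for $\Delta\ge2\delta_j$ and holds for $\Delta=\delta_j$. In the latter case $\rho_k=1$. The run thus visits the centers $\hat x_j$ in order, and Lemma 6.2 gives the conclusion. ∎

Both theorems remain valid if the radius is doubled after every success, with $\gamma_3\ge2$. This only adds one unsuccessful iteration at each new center, and Lemma 6.2 covers the radii that occur.

## 7. Algorithmic refinements

### 7.1. One exchange per update

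Order the points
$$
0,\ e_1,\dots,e_n,\ -e_1,\dots,-e_n,\ e_i+e_l\ \ (i<l),
$$
and let $P$ consist of the first $m$. This set is poised and is essentially the initial pattern of NEWUOA. Take $Y_0=x_0+\Delta_0P$, and fix $R_0\ge1$, $\Lambda_0>1$, $\bar w\ge1$ and an integer $\iota\ge1$. At iteration $k\ge1$, modify $Y_{k-1}$ as follows, applying (1.2) after each exchange.

- **G1.** If $y=x_{k-1}+s_{k-1}$ was evaluated, substitute it for the point $y_t\ne x_{k-1}$ that maximizes $w_t|\ell_t(y)|$. The weights $w_t\in[1,\bar w]$ are arbitrary.
- **G2.** While some $y_t$ lies outside $\mathbb B(x_k,R_0\Delta_k)$, replace it with a maximizer of $|\ell_t|$ over $\mathbb B(x_k,\Delta_k)$.
- **G3.** While $|\ell_t|$ exceeds $\Lambda_0$ somewhere on $\mathbb B(x_k,\Delta_k)$ for some $y_t\ne x_k$, replace $y_t$ in the same way.

Steps G2–G3 need only be executed once in every $\iota$ consecutive iterations. If no exchange occurs, the set and the model are retained.

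**Proposition 7.1.** *This procedure is well defined and satisfies Model Assumption 4.1, with constants that depend only on $n,m,R_0,\Lambda_0,\bar w,\iota,\gamma_1$ and $\gamma_3$.*

*Proof.* Every set used at iteration $k$ contains $x_k$. After G2–G3, the set is $(R_0,m\Lambda_0)$-admissible, because the Lagrange functions sum to one. Thus there are constants $R_1$ and $\Lambda_1$ such that $Y_{k_0}$ is $(R_1,\Lambda_1)$-admissible at $(x_{k_0},\Delta_{k_0})$ whenever $k_0=0$ or G2–G3 were completed at iteration $k_0$.

Fix such a $k_0$, and let $k_1\le k_0+\iota$ be the next iteration that executes G2–G3. Choose coordinates with $x_{k_0}=0$ and $\Delta_{k_0}=1$. For $k_0\le k\le k_1$, we have $\gamma_1^\iota\le\Delta_k\le\gamma_3^\iota$. All trust regions and interpolation points in these iterations lie in $\mathbb B(0,R_2)$, where $R_2:=R_1+(\iota+1)\gamma_3^\iota$. By Lemma 2.3, $\operatorname{vol}(Y_{k_0})$ is bounded below by a positive constant. We use part 3 of that lemma to follow the volume.

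In G1, reproduction of affine functions gives $s_{k-1}=\sum_t\ell_t(y)(y_t-x_{k-1})$. Since $\|s_{k-1}\|\ge\gamma_1^\iota/2$, the selected index satisfies $|\ell_t(y)|\ge\gamma_1^\iota/(4mR_2\bar w)$. There are at most $\iota$ such exchanges.

In G2, put $R:=2R_2/\gamma_1^\iota$. Lemma 2.2 and $\ell_t(y_t)=1$ show that the maximum of $|\ell_t|$ on the trust region is at least $(1+R+2R^2)^{-1}$. There are at most $m$ such exchanges.

Each exchange in G3 multiplies the volume by more than $\Lambda_0$ and creates no distant point.

All volumes therefore lie between positive constants $\underline V$ and $\bar V$. In particular, every set is poised, and G3 makes at most $\log(\bar V/\underline V)/\log\Lambda_0$ exchanges. By (2.1), every set is $(R,\bar V/\underline V)$-admissible. ∎

### 7.2. Sampling along a dominant eigenvector

The examples of Section 6 rely on never measuring the large curvature of the model. Measuring it occasionally restores the usual complexity without altering (1.2).

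**Proposition 7.2.** *Let Problem Assumption 3.1 and Model Assumption 4.1 hold. Suppose that, among any $\iota$ consecutive updates, one uses a set that contains three points on a line parallel to a dominant eigenvector of the Hessian being updated. Then $\{r_k\}$ is bounded and $k_\epsilon=O(\epsilon^{-2})$ for every $\theta\in[0,1]$.*

*Proof.* Let $e$ be the unit eigenvector in question, so that $|e^TBe|=\|B\|$. A quadratic that vanishes at the three points has zero curvature along $e$. Hence $ee^T\in\mathcal N(Y)^\perp$, and
$$
\|\Pi B\|_F^2\le\|B\|_F^2-(e^TBe)^2\le(1-1/n)\|B\|_F^2.
$$
By (3.3), a block of $\iota$ updates transforms a squared norm $\beta$ into at most $(1-1/n)\beta+\iota M^2$. The squared norms therefore never exceed $\max\{\|B_{-1}\|_F^2,\ n\iota M^2\}+\iota M^2$. Now apply (5.2). ∎

A rotated copy of $x_k+\Delta_kP$ whose first axis is $e$ provides such a set, at the cost of $m-1$ evaluations.

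## 8. Discussion

On well-poised sets, Powell's update makes the squared Hessian norm grow at most linearly, and that rate is attained. This growth is exactly the borderline for the series argument of [6] once errors in the model gradient are taken into account. A threshold $\eta_2\Delta_k^2$ on the predicted decrease suffices for convergence, whereas the usual gradient test does not.

Our theorems concern the update (1.2) within Algorithm 4.1, and not the NEWUOA software as distributed. That code uses two radii, does not certify poisedness, does not apply (4.2), and occasionally replaces its model by the minimum-norm interpolant. Our lower bounds use the freedom to choose interpolation points under Model Assumption 4.1. We do not claim that a particular geometry rule generates those points. We have also not optimized the dependence of the constants on $n$.

The objectives in Section 6 do not have Lipschitz Hessians. Whether that additional smoothness improves the worst case remains open.
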